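\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\chif}{\chi_{\mathrm f}}
\newcommand{\ee}{\mathrm e}

\title[Exponential chromatic-sparsity]{The Erd\H{o}s--Hajnal High-Girth Subgraph
Conjecture Holds up to Exponential Density and Fails Just Beyond}
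\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h_r(G)$ be the largest chromatic number of a subgraph of $G$ of girth at least $r$. Erd\H{o}s and Hajnal conjectured that $h_r(G)$ tends to infinity with $\chi(G)$. Li proved this for graphs with at most $\exp((\log\chi(G))^{3/2-\varepsilon})$ edges, and Kohlmeyer and Kruer disproved it in general. We locate the density at which it breaks down. For all $r\ge4$ and $k\ge2$, and every graph with $\chi(G)\ge3$,
\[
 e(G)\le\exp\bigl(\chi(G)/(16k)^{2r-2}\bigr)
 \quad\Longrightarrow\quad h_r(G)\ge k .
\]
This is sharp up to an arbitrarily iterated logarithm in the exponent: for every $s$ there are graphs of unbounded chromatic number with $h_5(G)\le16^s$ and $e(G)\le\exp(O_s(\chi(G)\log^{(s)}\chi(G)))$.

These graphs also have unbounded fractional chromatic number, so they disprove the fractional version of the conjecture, due to Mohar and Wu. In contrast, we prove the version for the Hall ratio, with a polynomial bound. Finally, we show that if $h_r(G)$ is bounded, then $\chi(G)$ is at most polylogarithmic in the maximum degree.
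\end{abstract}

\maketitle

\section{Introduction}

Graphs of large girth can have large chromatic number \cite{Erdos1959}. Erd\H{o}s and Hajnal conjectured that such graphs occur inside every graph of sufficiently large chromatic number. In terms of
\[
 h_r(G)=\max\{\chi(H):H\subseteq G,\ \girth(H)\ge r\},
\]
the conjecture says that, given $r\ge4$ and $k\ge2$, large $\chi(G)$ forces $h_r(G)\ge k$. This is true for $r=4$ by R\"odl \cite{Rodl1977} and for $k\le3$ by Erd\H{o}s and Hajnal \cite{EH1966}, and Steiner \cite{SteinerOdd} proved the analogue for odd girth. Li \cite{Li2026} proved it for all $r$ and $k$ under the hypothesis $e(G)\le C\chi(G)^P$, and more generally under
\[
 e(G)\le\exp\bigl(C_0(\log\chi(G))^a\bigr),\qquad a<3/2 .
\]

Some hypothesis is needed. Kohlmeyer and Kruer \cite{KK2026} recently constructed graphs of arbitrarily large chromatic number whose $C_4$-free subgraphs are all $6$-colourable, and Nguyen and Walczak \cite{NW2026} lowered $6$ to the optimal value $3$. The order of the graphs in \cite{NW2026} is triple exponential in the chromatic number that they guarantee. Thus the density at which the conjecture fails was known to lie between quasi-polynomial and triple exponential. We show that it is $\exp(\chi^{1+o(1)})$ for all $r\ge5$ and $k\ge17$.

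\subsection{Main theorem}

Our main result replaces Li's hypothesis by an exponential one.

\begin{theorem}[Exponentially sparse graphs]\label{thm:main}
Let $r\ge4$ and $k\ge2$ be integers. Every graph $G$ with
\[
 \chi(G)\ge3,\qquad e(G)\le\exp\left(\frac{\chi(G)}{(16k)^{2r-2}}\right)
\]
has a subgraph of girth at least $r$ and chromatic number at least $k$.
\end{theorem}

The theorem also improves the thresholds within the polynomial regime.

\begin{corollary}[Polynomial regime]\label{cor:poly}
Let $r\ge4$, $k\ge2$ and $P,C\ge2$, and put $b=(16k)^{2r-2}$. If
\[
 e(G)\le C\chi(G)^P,\qquad \chi(G)\ge4bP\log(bP)+2b\log C,
\]
then $h_r(G)\ge k$.
\end{corollary}

For fixed $r$ and $k$ this threshold is $O(P\log P+\log C)$, where \cite{Li2026} has $\exp(O((P+\log C)^2))$. For fixed $r,P,C$ it is $O(k^{2r-2}\log k)$, so the exponent of $k$ no longer depends on $P$ or $C$.

\subsection{Sharpness and the fractional conjecture}

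Our second result is a family of counterexamples of nearly minimum size. We write $\log^{(s)}$ for the $s$-fold iterated logarithm.

\begin{theorem}[Small counterexamples]\label{thm:lower}
For each integer $s\ge1$ there is $c_s>0$ with the following property. For all sufficiently large $n$ there is a graph $G$ on at most $n$ vertices such that
\[
 \chif(G)\ge c_s\,\frac{\log n}{\log^{(s+1)}n}
\]
and every $C_4$-free subgraph of $G$ is $16^s$-colourable. For $s=1$ the graph can be taken triangle-free.
\end{theorem}

To compare the two theorems, let $F_{r,k}(n)$ be the largest chromatic number of a graph with at most $n$ vertices and $h_r(G)<k$.

\begin{corollary}[The density threshold]\label{cor:threshold}
Let $r\ge5$, $s\ge1$ and $k>16^s$. For all sufficiently large $n$,
\[
 c_s\,\frac{\log n}{\log^{(s+1)}n}\le F_{r,k}(n)\le(16k)^{2r-2}\log n .
\]
Moreover, there are graphs of arbitrarily large chromatic number with $h_r(G)<k$ and
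\[
 e(G)\le\exp\bigl(O_s(\chi(G)\log^{(s)}\chi(G))\bigr).
\]
\end{corollary}

In particular, the conjecture is true for graphs with $e(G)\le\exp(\chi(G)^a)$ if $a<1$, and false if $a>1$. We do not determine $F_{r,k}(n)$ up to a constant factor; see Section~\ref{sec:questions}.

Mohar and Wu \cite[Conjecture~4]{MW2022} conjectured that large fractional chromatic number forces a subgraph of large girth and large fractional chromatic number, and they proved this for girth $4$. The examples of \cite{KK2026,NW2026} do not bear on this conjecture, since they are line digraphs and so have $\chif\le4$. The case $s=1$ of Theorem~\ref{thm:lower} settles it.

\begin{corollary}[The fractional conjecture is false]\label{cor:fractional}
There are triangle-free graphs of arbitrarily large fractional chromatic number in which every subgraph of girth at least $5$ is $16$-colourable.
\end{corollary}

This also gives negative answers to the two questions on cheap cycle killing in \cite{Li2026}, as each of them would imply the fractional conjecture.

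\subsection{Hall ratio and maximum degree}

The \emph{Hall ratio} $\rho(G)$ is the maximum of $|V(J)|/\alpha(J)$ over non-empty subgraphs $J$ of $G$. It satisfies $\rho\le\chif\le\chi$. Although the conjecture fails for $\chi$ and for $\chif$, it is true for $\rho$, and this is the source of Theorem~\ref{thm:main}.

\begin{theorem}[Hall-ratio extraction]\label{thm:hall}
Let $r\ge4$ be an integer and let $k\ge1$ be real. If an $n$-vertex graph $G$ satisfies
\[
 \alpha(G)<\frac{n}{(16k)^{2r-2}},
\]
then it has a subgraph $H$ with $\girth(H)\ge r$, $|V(H)|\ge n/2$ and $\alpha(H)<n/(2k)$. Consequently every non-empty graph satisfies $\rho(G)\le(16h_r(G))^{2r-2}$.
\end{theorem}

The closest earlier statement we know is Steiner's theorem \cite{SteinerOdd} that large Hall ratio passes to a subgraph of large \emph{odd} girth, with a tower of exponentials as the bound.

Our last result has no restriction on the number of vertices or edges.

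\begin{theorem}[Locally sparse graphs]\label{thm:degree}
For each $r\ge4$ there is $C_r$ such that the following holds for all $k\ge2$ and $\Delta\ge3$. If $G$ has maximum degree at most $\Delta$ and $h_r(G)<k$, then
\[
 \chi(G)\le C_r\,k\,(\log\Delta)^{4r\log(9rk)} .
\]
\end{theorem}

By Theorem~\ref{thm:lower}, a power of $\log\Delta$ is necessary when $r\ge5$ and $k\ge17$.

\subsection{Methods}

Like the proofs in \cite{Erdos1959,Li2026}, the proof of Theorem~\ref{thm:hall} samples edges and then deletes an edge from each short cycle. The new point is that the sampling probabilities are non-uniform. They come from a convex minimisation, which controls all degree scales at once and makes an induction on the density unnecessary.

The proof of Theorem~\ref{thm:lower} borrows two ideas. The first is to use layers of very different sizes and equal total weight, as Janzer, Steiner and Sudakov \cite{JSS} did in developing a construction of Pyber, R\"odl and Szemer\'edi \cite{PRS1995}. The second, due to Kohlmeyer and Kruer \cite{KK2026} (see \cite[Section~3]{NW2026}), is to make neighbourhoods overlap so heavily that a $C_4$-free subgraph essentially has bounded degree. We obtain the overlaps from a tower of random lifts instead of a line digraph. This keeps $\chif$ large and allows the same polynomial ratio between any two consecutive layers. Random lifts were introduced by Amit and Linial \cite{AL2002}, and iterated lifts were used to build expanders by Bilu and Linial \cite{BL2006}.

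\subsection{Conventions and notation}

Graphs are finite and simple, subgraphs need not be induced, and logarithms are natural. We write $e(G)$ for the number of edges and $\ee$ for Euler's number. By duality, $\chif(G)$ is the largest total weight of a nonnegative vertex weighting in which every independent set has weight at most $1$. We use two standard facts without further comment. If the edge set of $G$ is the union of those of $G_1$ and $G_2$, then $\chi(G)\le\chi(G_1)\chi(G_2)$. In a graph of maximum degree at most $\Delta$, each vertex lies in at most $(\ee\Delta)^{t-1}$ connected vertex sets of size $t$. We also use Chernoff's bound: a sum $Z$ of independent $[0,1]$-valued variables satisfies $\Prob(Z\le\E Z-t)\le\exp(-t^2/(2\E Z))$.

\section{Weighted random extraction}\label{sec:extraction}

We first prove Theorem~\ref{thm:hall} and then deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:hall}]
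Put $s=r-1$ and $\Lambda=64^s/4$. Call $A\subseteq V(G)$ \emph{large} if $|A|\ge n/(2k)$. For a probability distribution $\mu$ on the large sets and an edge $e$, let $p_e$ be the probability that a sample from $\mu$ contains both ends of $e$. By compactness we may choose $\mu$ to minimise
\[
 \Phi=\sum_{e\in E(G)}p_e^{\,s}.
\]
Let $A$ be large and let $\delta_A$ be the point mass at $A$. The derivative of $\Phi$ along $(1-\varepsilon)\mu+\varepsilon\delta_A$ at $\varepsilon=0$ is nonnegative. Hence
\begin{equation}\label{eq:optimal}
 \sum_{e\subseteq A}p_e^{\,s-1}\ge\Phi\qquad\text{for every large set }A .
\end{equation}

We claim that $\Phi>\Lambda n$. Suppose not, and let $Y$ be the intersection of $s$ independent samples from $\mu$. Then $\E\,e(G[Y])=\Phi\le\Lambda n$. By convexity, $\E|Y|\ge\beta n$, where $\beta=(2k)^{-s}$. Keep each vertex of $Y$ independently with probability $t=\beta/(2\Lambda)$, and remove one end of every remaining edge. This gives
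\[
 \alpha(G)\ge t\beta n-t^2\Lambda n=\frac{\beta^2n}{4\Lambda}=\frac n{(16k)^{2s}},
\]
contrary to the hypothesis.

Now set
\[
 \lambda=\frac{16n}{\Phi}<64^{1-s},\qquad x_e=\lambda p_e^{\,s-1},\qquad y_e=x_ep_e .
\]
Then $\sum_ey_e=16n$, so the set
\[
 U=\Bigl\{v\in V(G):\sum_{e\ni v}y_e\le64\Bigr\}
\]
has at least $n/2$ vertices. Form a random graph $H_0$ on $U$ by keeping each edge $e$ of $G[U]$ independently with probability $x_e$.

By \eqref{eq:optimal}, a large set $A\subseteq U$ spans at least $16n$ edges of $H_0$ in expectation. By Chernoff's bound it spans at most $8n$ with probability at most $\ee^{-2n}$. So with probability at least $1-2^n\ee^{-2n}>1/2$, every large subset of $U$ spans more than $8n$ edges of $H_0$.

Next consider a cycle $C$ of $G[U]$ of length $\ell\le s$. Let $f$ be an edge of $C$ with $p_f$ smallest. Then
\[
 x_f=\lambda p_f^{\,s-1}\le\lambda p_f^{\,\ell-1}\le\lambda\prod_{e\in C-f}p_e,
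 \qquad\text{and so}\qquad
 \Prob(C\subseteq H_0)\le\lambda\prod_{e\in C-f}y_e .
\]
The path $C-f$ determines $C$. By the definition of $U$, the sum of $\prod y_e$ over all paths with $\ell-1$ edges in $G[U]$ is at most $64^{\ell-1}n$. The expected number of cycles of length less than $r$ in $H_0$ is therefore at most
\[
 \lambda n\sum_{\ell=3}^{s}64^{\ell-1}\le2\lambda\,64^{s-1}n\le2n .
\]
With probability at least $3/4$ there are at most $8n$ of them.

Fix an outcome with both properties, and obtain $H$ by deleting an edge from each cycle of length less than $r$. Every large subset of $U$ still spans an edge, so $\alpha(H)<n/(2k)$.

In particular $\chi(H)\ge|U|/\alpha(H)>k$. Taking $k=h_r(G)$ and applying this to each subgraph of $G$ gives the bound on $\rho(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ have $n\ge3$ vertices and $h_r(G)<k$. Theorem~\ref{thm:hall} gives
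\[
 \rho:=\rho(G)\le(16(k-1))^{2r-2}\le(16k)^{2r-2}-1 .
\]
Repeatedly remove a maximum independent set. After $t\ge1$ steps at most $n(1-1/\rho)^t<n\ee^{-t/\rho}$ vertices remain. Thus
\begin{equation}\label{eq:upper}
 \chi(G)\le\lceil\rho\log n\rceil<(16k)^{2r-2}\log n .
\end{equation}
If $\chi(G)\ge3$, then a $\chi(G)$-critical subgraph has minimum degree at least $2$, and hence at most $e(G)$ vertices. Applying \eqref{eq:upper} to it yields $\chi(G)<(16k)^{2r-2}\log e(G)$. This is the contrapositive of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
Write $m=\chi(G)$ and $x=bP$. We have $m\ge4x\log x$ and $4x\log x\le x^2$, so $m/\log m\ge2x$. Also $m\ge2b\log C$. Therefore $b\log e(G)\le x\log m+b\log C\le m$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Towers of random lifts}\label{sec:towers}

A \emph{$K$-lift} of a graph $B$ is a graph on $V(B)\times[K]$ whose edge set consists of one perfect matching between $\{x\}\times[K]$ and $\{y\}\times[K]$ for each edge $xy$ of $B$. Lifting preserves degrees and does not decrease the girth.

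Suppose that $B_{i+1}$ is a lift of $B_i$ for $1\le i<T$, and write $V_i=V(B_i)$. For $j\le i$, composing the projections gives a homomorphism $\pi_j:B_i\to B_j$. We say that $v$ lies \emph{above} $\pi_j(v)$. A walk in $B_i$ is determined by its projection to $B_j$ together with one of its ends.

Throughout this section and the next, $T$ is a sufficiently large integer and
\[
 D=T^7,\qquad d=2D,\qquad R=d^{200},\qquad K=d^{10000}.
\]
The exponents are not optimised. What matters is that $K$ is polynomial in $T$.

\begin{lemma}[Existence of towers]\label{lem:tower}
There are graphs $B_1,\dots,B_T$, with $B_{i+1}$ a $K$-lift of $B_i$, such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each $B_i$ has at most $K^{2T}$ vertices, maximum degree at most $d$, and girth greater than $100T$.
\item If $X,Y\subseteq V_i$ each have more than $|V_i|/T$ vertices, then $B_i$ has an edge $xy$ with $x\in X$ and $y\in Y$.
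\item If $i\ge2$ and $S\subseteq V_i$ has at most $R$ vertices above each vertex of $V_{i-1}$, then $S$ spans at most $\frac{11}{10}|S|$ edges of $B_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f,g:V_i\to[0,1]$, let $\bar f$ and $\bar g$ be their averages, and let $e_i(f,g)$ be the sum of $f(x)g(y)$ over ordered pairs $(x,y)$ of adjacent vertices of $B_i$. In place of (b) we maintain the stronger property
\begin{equation}\label{eq:mixing}
 e_i(f,g)\ge D|V_i|\,\bar f\,\bar g-iT^4|V_i|\qquad\text{for all }f,g:V_i\to[0,1].
\end{equation}
This implies (b), because $iT^4\le D/T^2$. By bilinearity it suffices to check \eqref{eq:mixing} for indicator functions.

\smallskip
\noindent\emph{The first graph.}
Let $N=D^{200T}$ and consider the binomial random graph $G(N,D/N)$. Its maximum degree exceeds $2D$ with probability at most $N\ee^{-D/3}=o(1)$. The expected number of cycles of length at most $100T$ is at most $D^{100T}=\sqrt N$, so with probability $1-o(1)$ there are at most $N$ of them. For fixed indicators $f$ and $g$, the variable $e_1(f,g)$ is a sum of independent $[0,2]$-valued terms, with mean between $DN\bar f\bar g-D$ and $DN$. It falls $T^4N/2$ below its mean with probability at most $\ee^{-TN/16}$, and there are only $4^N$ pairs $f,g$.

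Fix an outcome in which none of these failures occurs, and obtain $B_1$ by deleting an edge from each cycle of length at most $100T$. This lowers $e_1(f,g)$ by at most $2N$, so \eqref{eq:mixing} holds for $i=1$. Since $N\le K^T$, property (a) holds for $B_1$ and for all the subsequent lifts.

\smallskip
\noindent\emph{The lifting step.}
Given $B_i$, choose the matchings defining $B_{i+1}$ uniformly and independently. Put $n=|V_{i+1}|=K|V_i|$.

Fix $X,Y\subseteq V_{i+1}$. For $x\in V_i$, let $f(x)$ and $g(x)$ be the proportions of the $K$ vertices above $x$ that lie in $X$ and in $Y$. Then
\[
 \E\,e_{i+1}(1_X,1_Y)=Ke_i(f,g)\ge Dn\bar f\bar g-iT^4n,
\]
and $\bar f,\bar g$ are the densities of $X,Y$. Each ordered pair of adjacent vertices of $B_i$ contributes to $e_{i+1}(1_X,1_Y)$ a hypergeometric variable with at most $K$ draws. Split these ordered pairs into two classes, each containing one orientation of every edge. Each class gives a sum of at most $D|V_i|$ independent variables. By Hoeffding \cite{Hoeffding1963}, a hypergeometric variable $Z$ with at most $K$ draws satisfies $\E\,\ee^{\theta(Z-\E Z)}\le\ee^{\theta^2K/8}$ for all real $\theta$. So each of the two sums falls $T^4n/2$ below its mean with probability at most
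\[
 \exp\left(-\frac{2(T^4n/2)^2}{KD|V_i|}\right)=\ee^{-Tn/2}.
\]
A union bound over the $4^n$ pairs $X,Y$ shows that \eqref{eq:mixing} holds for $B_{i+1}$ with probability $1-o(1)$.

If (c) fails for $B_{i+1}$, then it fails for a connected set $S$, say of size $t$. Such a set spans a cycle, so $t>100T$. Call two vertices of $V_{i+1}$ a \emph{candidate pair} if their projections are adjacent in $B_i$. The graph of candidate pairs has maximum degree at most $dK$, so there are at most $n(\ee dK)^t$ possibilities for $S$. Each contains at most $tdR$ candidate pairs. Put $b=\lceil11t/10\rceil$. There are at most $(\ee tdR/b)^b\le(\ee dR)^{2t}$ ways to choose $b$ of these pairs. A matching contains at most $R$ pairs from $S$, so the chosen pairs are all edges with probability at most
\[
 (K-R)^{-b}\le3^tK^{-11t/10}.
\]
Hence (c) fails with probability at most
\[
 \sum_{t>100T}n\bigl(3\ee^3d^3R^2K^{-1/10}\bigr)^t
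 \le K^{2T}\sum_{t>100T}K^{-t/20}\le K^{-3T}.
\]
Some lift therefore satisfies both \eqref{eq:mixing} and (c).
\end{proof}

Fix such a tower. Property (c) concerns sets that are sparse over the preceding level. We need to extend it to unions of sets that are sparse over different levels.

\begin{definition}[Thin sets]
A set $S\subseteq V_i$ is \emph{thin} if $S=S_1\cup\dots\cup S_{i-1}$, where $S_j$ has at most $d^{4j}$ vertices above each vertex of $V_{i-j}$.
\end{definition}

\begin{lemma}[Colouring thin sets]\label{lem:thin}
If $S\subseteq V_i$ is thin, then $B_i[S]$ is $3$-colourable.
\end{lemma}

\begin{proof}
Subsets of thin sets are thin. It is therefore enough to derive a contradiction from the assumption that $S\neq\emptyset$ and $B_i[S]$ has minimum degree at least $3$.

\smallskip
\noindent\emph{Passing to one scale.}
Choose $j$ with $|S_j|>2^{-j}|S|$. Let $Y_a$ be the set of vertices within distance $a$ of $S_j$ in $B_i[S]$. Since $(6/5)^{4j}>2^j$, there is $a<4j$ with $|Y_{a+1}|\le\frac65|Y_a|$. Put $Y=Y_{a+1}$. Every vertex of $Y_a$ has at least three neighbours in $Y$, so
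\begin{equation}\label{eq:dense}
 e(B_i[Y])\ge\tfrac32|Y_a|\ge\tfrac54|Y| .
\end{equation}
Each vertex of $Y$ starts a walk of length at most $4j$ that ends in $S_j$. At most $(d+1)^{4j}$ walks of length at most $4j$ start at a given $x\in V_{i-j}$, and each has at most $d^{4j}$ lifts ending in $S_j$. Hence $Y$ has at most $(d+1)^{4j}d^{4j}\le d^{10j}$ vertices above $x$.

\smallskip
\noindent\emph{Passing to one level.}
Let $m(z)$ be the number of vertices of $Y$ above $z$. For $y\in Y$ and $i-j<t\le i$, call $t$ \emph{bad} for $y$ if
\[
 m(\pi_t(y))<m(\pi_{t-1}(y))/R .
\]
As $t$ runs from $i-j$ to $i$, the number $m(\pi_t(y))$ is nonincreasing, starts at no more than $d^{10j}=R^{j/20}$, and ends at $1$. So at most $j/20$ levels are bad for $y$, and at most $j/10$ are bad for some end of a given edge of $B_i[Y]$. By averaging over the $j$ levels, there is a level $t$ such that the set $Y'$ of vertices of $Y$ for which $t$ is not bad satisfies
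\begin{equation}\label{eq:dense2}
 e(B_i[Y'])\ge\tfrac9{10}\,e(B_i[Y])\ge\tfrac98|Y| .
\end{equation}

Every $z\in\pi_t(Y')$ has $m(z)\ge m(\pi_{t-1}(z))/R>0$. Thus $\pi_t(Y')$ has at most $R$ vertices above each vertex of $V_{t-1}$. For $z\in V_t$, let $m'(z)$ be the number of vertices of $Y'$ above $z$, and for $u\ge1$ let $Z_u=\{z\in V_t:m'(z)\ge u\}$. Lemma~\ref{lem:tower}(c) applies to each $Z_u$. The edges of $B_i$ above an edge of $B_t$ form a matching, so
\[
 e(B_i[Y'])\le\sum_{zz'\in E(B_t)}\min\{m'(z),m'(z')\}
 =\sum_{u\ge1}e(B_t[Z_u])\le\tfrac{11}{10}\sum_{u\ge1}|Z_u|=\tfrac{11}{10}|Y'| .
\]
This contradicts \eqref{eq:dense2}.
\end{proof}

\section{The counterexamples}\label{sec:counter}

Let $G_T$ be the graph on the disjoint union of $V_1,\dots,V_T$ in which each $V_i$ is independent and, for $j<i$,
\[
 v\in V_i\text{ is adjacent to }u\in V_j
 \quad\Longleftrightarrow\quad
 \pi_j(v)\,u\in E(B_j).
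\]
Let $\widehat G_T$ be its $T$-fold blow-up. That is, each vertex is replaced by $T$ pairwise non-adjacent copies, and copies of adjacent vertices are adjacent.

\begin{proposition}[The tower graph]\label{prop:tower}
There is an absolute constant $c\ge1$ such that, for all sufficiently large $T$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G_T$ is triangle-free and has at most $T^{cT}$ vertices;
\item $\chif(G_T)\ge T/2$;
\item every $C_4$-free subgraph of $\widehat G_T$ is $16$-colourable.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\pi_1$ is a homomorphism from $G_T$ to the triangle-free graph $B_1$, and $G_T$ has at most $TK^{2T}$ vertices. This proves (i).

For (ii), give each vertex of $V_i$ weight $1/|V_i|$, so that the total weight is $T$. Let $I$ be independent. Suppose that $I\cap V_i$ and $I\cap V_j$ both have weight greater than $1/T$, where $j<i$. Then $\pi_j(I\cap V_i)$ and $I\cap V_j$ both have more than $|V_j|/T$ vertices, and Lemma~\ref{lem:tower}(b) gives an edge of $G_T$ inside $I$. So at most one level contributes more than $1/T$ to the weight of $I$, and this weight is less than $2$.

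We turn to (iii). A vertex $v$ of $\widehat G_T$ has a level $\ell(v)\in[T]$ and projections $\pi_j(v)\in V_j$ for $j\le\ell(v)$. Adjacent vertices have different levels, and
\begin{equation}\label{eq:project}
 uv\in E(\widehat G_T),\quad j\le\min\{\ell(u),\ell(v)\}
 \quad\Longrightarrow\quad\pi_j(u)\pi_j(v)\in E(B_j).
\end{equation}
A \emph{lower neighbour} of $v$ is a neighbour of smaller level. Each vertex has at most $T^2d$ of them. Let $H$ be a $C_4$-free subgraph of $\widehat G_T$.

\smallskip
\noindent\emph{Step 1: removing a forest.}
For each vertex $v$ that has a lower neighbour in $H$, choose such a neighbour $\tau(v)$ of least level. The edges $v\tau(v)$ form a forest, because a vertex of highest level on a cycle has two lower neighbours on that cycle. Let $H'$ be obtained from $H$ by deleting these edges. It suffices to prove that $\chi(H')\le8$.

Fix $u$, and let $v$ be a neighbour of $u$ in $H'$ with $\ell(v)>\ell(u)$. Then $\tau(v)\ne u$ and $j:=\ell(\tau(v))\le\ell(u)$. By \eqref{eq:project}, a walk of length two in $B_j$ joins $\pi_j(u)$ to $\pi_j(\tau(v))$. Given $u$, there are therefore at most $T^2d^2$ possibilities for $\tau(v)$. Two distinct such neighbours $v,v'$ have $\tau(v)\ne\tau(v')$, since otherwise $u,v,\tau(v),v'$ would form a $4$-cycle in $H$. Hence
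\[
 \Delta(H')\le T^2d+T^2d^2\le d^3 .
\]

\smallskip
\noindent\emph{Step 2: shifting the levels.}
In the manner of low-diameter decompositions \cite{LS1993}, define
\[
 L(v)=\min_{u\in V(H')}\bigl(\ell(u)+\dist_{H'}(u,v)\bigr).
\]
Then $1\le L(v)\le\ell(v)$, and $L$ changes by at most $1$ along each edge of $H'$. We may use one palette for the odd values of $L$ and another for the even values. So it suffices to $4$-colour the subgraph of $H'$ induced by $\{v:L(v)=i\}$ for each $i$. The vertices of level $i$ are independent, so it remains to $3$-colour $H'[W]$, where
\[
 W=\{v:L(v)=i<\ell(v)\}.
\]

\smallskip
\noindent\emph{Step 3: projecting to a thin set.}
Assume that $W\ne\emptyset$, so that $i<T$. For each $v\in W$, choose a vertex $u$ attaining the minimum in $L(v)$, and let $a=\dist_{H'}(u,v)$. Then $\ell(u)=i-a$ and $1\le a\le i-1$. Let $W_a$ be the set of $v\in W$ with a given value of $a$.

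Every vertex $z$ on a shortest path from $u$ to $v$ satisfies $\ell(z)\ge L(v)-\dist_{H'}(z,v)\ge i-a$. By \eqref{eq:project}, this path projects to a walk of length $a$ in $B_{i-a}$. Thus, once $\pi_{i-a}(v)$ is given, there are at most $Td^a$ possibilities for $u$. Once $u$ is given, there are at most $d^{3a}$ possibilities for $v$. It follows that $\pi_{i+1}(W_a)$ has at most
\[
 Td^{4a}\le d^{4(a+1)}
\]
vertices above each vertex of $V_{i-a}=V_{(i+1)-(a+1)}$.

Taking $S_{a+1}=\pi_{i+1}(W_a)$ and $S_1=\emptyset$ shows that $\pi_{i+1}(W)$ is a thin subset of $V_{i+1}$. By Lemma~\ref{lem:thin} it induces a $3$-colourable subgraph of $B_{i+1}$. By \eqref{eq:project}, $\pi_{i+1}$ is a homomorphism from $H'[W]$ to this subgraph. So $H'[W]$ is $3$-colourable, which proves (iii).
\end{proof}

The blow-up in (iii) leaves room to substitute a smaller counterexample for each vertex. Each substitution gains one iteration of the logarithm.

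\begin{proof}[Proof of Theorem \ref{thm:lower}]
For large $n$ put
\[
 T=\left\lfloor\frac{\log n}{(c+1)\log\log n}\right\rfloor .
\]
Then
\[
 T\le\log n,\qquad T^{cT+1}\le n,\qquad T\log T\ge\frac{\log n}{2(c+1)} .
\]
For $s=1$ the graph $G_T$ has all the required properties, since it is a subgraph of $\widehat G_T$.

Let $s\ge2$. By induction there is a graph $J$ on at most $T$ vertices such that $\chif(J)\ge c_{s-1}\log T/\log^{(s)}T$ and every $C_4$-free subgraph of $J$ is $16^{s-1}$-colourable. Let $G$ be the lexicographic product $G_T[J]$. In other words, replace each vertex of $G_T$ by a copy of $J$, and join two copies completely when the corresponding vertices are adjacent. Then $|V(G)|\le T^{cT+1}\le n$. Multiplying optimal weightings of $G_T$ and $J$ gives
\[
 \chif(G)\ge\chif(G_T)\chif(J)\ge\frac{c_{s-1}T\log T}{2\log^{(s)}T}
 \ge\frac{c_{s-1}}{4(c+1)}\cdot\frac{\log n}{\log^{(s+1)}n}.
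\]

Let $H$ be a $C_4$-free subgraph of $G$. Its edges inside the copies of $J$ form a $16^{s-1}$-colourable graph. Its other edges form a $C_4$-free subgraph of $\widehat G_T$, which is $16$-colourable. Hence $\chi(H)\le16^s$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:threshold} and \ref{cor:fractional}]
A graph of girth at least $5$ is $C_4$-free. So Theorem~\ref{thm:lower} gives Corollary~\ref{cor:fractional} and the lower bound on $F_{r,k}(n)$. The upper bound is \eqref{eq:upper}. Finally, the graphs of Theorem~\ref{thm:lower} satisfy $e(G)\le n^2$ and $\chi(G)\ge c_s\log n/\log^{(s)}(\log n)$. The latter inequality gives $\log n=O_s(\chi(G)\log^{(s)}\chi(G))$.
\end{proof}

\begin{remark}[Fractional chromatic number and Hall ratio]
Dvo\v r\'ak, Ossona de Mendez and Wu \cite{DOW2020} showed that $\chif$ is not bounded by a function of $\rho$. Steiner \cite{SteinerHall} showed that the largest value of $\chif/\rho$ on $n$ vertices is $(\log n)^{1-o(1)}$. By Theorem~\ref{thm:hall}, the graphs of Theorem~\ref{thm:lower} have Hall ratio at most $16^{8(s+1)}$. So this largest value is at least $\log n/\log^{(s)}n$ for every fixed $s$ and all large $n$, even among graphs whose Hall ratio is bounded in terms of $s$.
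\end{remark}

\section{Graphs of bounded maximum degree}\label{sec:degree}

Theorem~\ref{thm:degree} follows by iterating a partition that lowers the maximum degree by a fixed power. We use the Lov\'asz local lemma in the following form \cite[Chapter~5]{AS2016}. Suppose that finitely many events are determined by independent random variables. Suppose also that there are numbers $x(\mathcal E)\in[0,1)$ with $\Prob(\mathcal E)\le x(\mathcal E)\prod(1-x(\mathcal E'))$ for every event $\mathcal E$, where the product is over the other events sharing a variable with $\mathcal E$. Then with positive probability none of the events occurs.

\begin{lemma}[Degree reduction]\label{lem:degree}
For each $r\ge4$ there is $\Delta_0\ge3$ such that the following holds for all real $\Delta\ge\Delta_0$. If $G$ has maximum degree at most $\Delta$ and $h_r(G)<k$, then $V(G)$ can be partitioned into at most $9rk$ sets, each inducing a graph of maximum degree at most $\Delta^{1-1/(4r)}$.
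\end{lemma}

\begin{proof}
Put $p=\Delta^{-1+1/r}$ and $b=6(\log\Delta)/p$. Form a spanning subgraph $H$ by keeping each edge independently with probability $p$. We avoid two kinds of events.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A given cycle of length $\ell<r$ lies in $H$. For this event put $x=2p^\ell$.
\item A given connected set $S$ with $e(G[S])\ge b|S|$ is independent in $H$. For this event put $x=\exp(-p\,e(G[S])/2)\le\Delta^{-3|S|}$.
\end{enumerate}
For large $\Delta$, the sum of $x$ over the events involving a fixed edge is at most
\[
 \sum_{\ell=3}^{r-1}2p^\ell\Delta^{\ell-2}+\sum_{t\ge2}(\ee\Delta)^{t-1}\Delta^{-3t}
 \le2rp\,\Delta^{-2/r}+\Delta^{-2}\le p/4 .
\]
Every $x$ is at most $1/2$. So for an event involving $m$ edges, the product in the local lemma is at least $\ee^{-pm/2}$. The required inequalities are thus $p^\ell\le2p^\ell\ee^{-p\ell/2}$ and $(1-p)^m\le\ee^{-pm}$, and both hold. Fix an outcome $H$ avoiding all the events.

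As $H$ has girth at least $r$, it is $k$-colourable. Let $X$ be a colour class. By (ii), every non-empty subgraph of $G[X]$ has a vertex of degree less than $2b$. So $G[X]$ has an orientation with all outdegrees at most $2b$. For a unit vector $z\in\mathbb R^X$ and $\theta=\sqrt{\Delta/(2b)}$,
\[
 2\sum_{u\to v}z_uz_v\le\sum_{u\to v}\bigl(\theta z_u^2+z_v^2/\theta\bigr)
 \le2b\theta+\Delta/\theta=2\sqrt{2b\Delta}.
\]
Put $\eta=1/(8r)$. For large $\Delta$ the right side is at most $\Delta^{1-3\eta}$, and it bounds the largest adjacency eigenvalue of $G[X]$. Taking a Perron vector on each component gives $w:X\to(0,\infty)$ with
\begin{equation}\label{eq:perron}
 \sum_{u\in N_G(v)\cap X}w(u)\le\Delta^{1-3\eta}w(v)\qquad(v\in X).
\end{equation}

Let $g(v)=\lfloor\log w(v)/(\eta\log\Delta)\rfloor$. By \eqref{eq:perron}, adjacent vertices $u,v\in X$ have $|g(u)-g(v)|\le8r$. Split $X$ according to the residue of $g$ modulo $8r+1$. Adjacent vertices $u,v$ in the same part then have $g(u)=g(v)$, and so $w(u)\ge\Delta^{-\eta}w(v)$. Now \eqref{eq:perron} shows that each part induces a graph of maximum degree at most $\Delta^{1-2\eta}$. There are at most $(8r+1)k\le9rk$ parts in total.
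\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Apply Lemma~\ref{lem:degree} to $G$, then to each of the parts, and so on, until the degree bound falls below $\Delta_0$. Each round multiplies the logarithm of the degree bound by $1-1/(4r)$, so there are at most $\lceil4r\log\log\Delta\rceil$ rounds. Colouring the final parts greedily with disjoint palettes gives
\[
 \chi(G)\le(\Delta_0+1)(9rk)^{1+4r\log\log\Delta}
 =9r(\Delta_0+1)\,k\,(\log\Delta)^{4r\log(9rk)} . \qedhere
\]
\end{proof}

\section{Remaining questions}\label{sec:questions}

The two bounds in Corollary~\ref{cor:threshold} differ by an iterated logarithm, and we have not been able to remove this factor from either side. The issue is whether the constant in the exponent of Theorem~\ref{thm:main} can be made arbitrary.

\begin{question}[The last factor]
Is $F_{r,k}(n)=o(\log n)$ for all fixed $r$ and $k$? Equivalently, does the Erd\H{o}s--Hajnal conjecture hold, for every fixed $C$, in the class of graphs with $e(G)\le C^{\chi(G)}$?
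\end{question}

Our lower bound requires $k\ge17$. For $r\ge5$, the function $F_{r,k}$ is unbounded as soon as $k\ge4$ \cite{NW2026}, but its growth may be slower for small $k$.

\begin{question}[Small targets]
Is $F_{5,4}(n)=(\log n)^{1-o(1)}$? Does every graph of sufficiently large fractional chromatic number contain a $4$-chromatic subgraph of girth at least $5$?
\end{question}

\end{document}
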